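\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
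\newcommand{\z}{\mathbf{z}}
\newcommand{\nub}{\boldsymbol{\nu}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\wh}{\widehat}

\title{Sharp Asymptotics for Inference in Binary Models\\ by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Taheri, Pedarsani and Thrampoulidis on the limiting performance of convex empirical risk minimization in binary models with $n$ Gaussian features. For a smooth, strongly convex loss, we build from the minimizer a vector that satisfies their three equations exactly, with sample averages in place of expectations. A change of variables shows that the law of this vector is at most $5\sqrt n$ times the standard Gaussian law. Chernoff's bound therefore turns the averages into expectations. Since the factor does not depend on the loss, the result passes to every convex loss. The proof uses no Gaussian comparison inequality, message passing, leave-one-out expansion or random matrix asymptotics, and it removes two hypotheses of the original theorem.
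\end{abstract}

\section{Introduction}

\subsection{Motivation}
When the number of parameters is proportional to the number of observations, an empirical risk minimizer is in general inconsistent. Under Gaussian features, however, its bias and its spread have deterministic limits, which solve a small system of nonlinear equations. Taheri, Pedarsani and Thrampoulidis \cite[Thm.~2.1]{TPT20} obtained such a system for binary observations and an arbitrary convex loss. It is the basis of their results on optimal loss functions.

The equations are simple, but the known routes to results of this kind are long. They pass through a second optimization problem, an iterative algorithm, or a fine analysis of a random Hessian. We show that the equations can be read directly from the optimality conditions of the estimator. What remains is to prove that one explicit vector behaves like a Gaussian sample, and this takes a single computation with determinants.

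Section \ref{sec:form} fixes the setting, Section \ref{sec:over} outlines the argument, and Section \ref{sec:prior} compares it with earlier ones.

\medskip
\noindent\textbf{Notation.} Vectors and matrices are in boldface, $\|\cdot\|$ is the Euclidean norm, and $[m]=\{1,\dots,m\}$. The subdifferential of $\ell$ is $\partial\ell$, and $\varphi$ is the standard Gaussian density on $\R^m$. A map $T$ is \emph{monotone} if $\langle T(\p)-T(\p'),\p-\p'\rangle\ge0$ for all $\p,\p'$ in its domain.

\subsection{Problem statement}\label{sec:form}
\noindent\textbf{Model.} An unknown unit vector $\x_0\in\R^n$ generates labels $y_i=f(\ab_i^T\x_0)\in\{-1,1\}$, $i\in[m]$. The label function $f$ is measurable and does not depend on $n$. It may be random, in which case its randomness is i.i.d.\ across observations and independent of the features. The Signed, Logistic and Probit models are examples.

\begin{ass}[Gaussian features]\label{ass:G}
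The vectors $\ab_1,\dots,\ab_m$ are independent $\mathcal N(0,\Id_n)$.
\end{ass}

\noindent\textbf{Loss function.} For a convex $\ell:\R\to\R$, the estimator is any
\begin{equation}\label{eq:erm}
\wh\x_\ell\in\arg\min_{\x\in\R^n}\ \frac1m\sum_{i=1}^m\ell(y_i\ab_i^T\x).
\end{equation}
We require no smoothness, strict convexity, lower bound or growth condition on $\ell$.

\medskip
\noindent\textbf{Performance measure.} The quantity of interest is $\mathrm{corr}(\wh\x_\ell;\x_0):=\x_0^T\wh\x_\ell/\|\wh\x_\ell\|$.

\subsection{Contributions and organization}\label{sec:over}
The theorem is stated in Section \ref{sec:gen}. Our contribution is its proof, which has three parts.

\smallskip
\noindent$\bullet$~\textbf{Exact equations}: For a smooth, strongly convex loss, the optimality conditions of \eqref{eq:erm} give the three equations in finite dimensions, with an explicit vector $\wh\g$ in the role of the Gaussian variable. See Section \ref{sec:exact}.

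\smallskip
\noindent$\bullet$~\textbf{Gaussian domination}: An event is at most $5\sqrt n$ times more likely for $\wh\g$ than for a standard Gaussian vector. This is the main step. See Section \ref{sec:dom}.

\smallskip
\noindent$\bullet$~\textbf{Passing to the limit}: The solutions of the equations are the zeros of a monotone map on a subset of $\R^3$. It is therefore enough to control finitely many sample averages, and no uniform law of large numbers or a priori bound on the estimator is needed. General losses are reached by smoothing at fixed $n$. See Appendices \ref{sec:ME} and \ref{sec:proof}.

\smallskip
The outside facts we use are textbook ones, chiefly the implicit function theorem, the change of variables formula, the Cauchy--Binet formula, Stirling's formula and Chernoff's bound.

\subsection{Related work}\label{sec:prior}
Three lines of research bear on our argument.

\smallskip
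\noindent\emph{(a) Gaussian comparison.} The argument in \cite{TPT20} rests on the convex Gaussian min-max theorem \cite{Sto13,TOH15,TAH18}, and hence on Gordon's inequality \cite{Gor88}. It dualizes \eqref{eq:erm}, replaces the result by an auxiliary problem, and reduces that to a min-max problem in four scalars. It is presented as a sketch. For the restriction to compact sets, an exchange of minimum and maximum, and the convergence of the random optimizers, it refers to the techniques of \cite{TAH18}. Our proof has no auxiliary problem and is written out in full. We keep two ideas from \cite{TPT20}: the initial rotation of $\x_0$, and the scalar potential that suggests the map of Appendix \ref{sec:mono}.

\smallskip
\noindent\emph{(b) Message passing, leave-one-out and Stein's formula.} These methods give sharp results for smooth losses \cite{EK13,DM16,SC19,Bel22}. They show that a fitted value, corrected by a multiple of the derivative of the loss, is approximately Gaussian. Our vector $\wh\g$ is a version of this correction. We bound its joint law from above instead of approximating it, so there are no error terms that depend on the loss.

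\smallskip
\noindent\emph{(c) The Kac--Rice formula and integral geometry.} Maillard, Ben Arous and Biroli \cite{MBB20} applied the Kac--Rice formula to empirical risks. The work closest to ours is that of Asgari, Montanari and Saeed \cite{AMS25}, who derive sharp asymptotics for smooth, strictly convex problems from a Kac--Rice upper bound; see also \cite{MS26}. Their framework includes multi-index models and non-convex losses. It requires the limiting spectrum of the Hessian, a variational problem over probability measures, and a separate treatment of nearly singular points. We also use a Kac--Rice upper bound, but we do not evaluate its determinant asymptotically. We absorb it into the Jacobian of an injective map. This is a local form of the interplay between the Crofton and Steiner formulas for cones \cite{ALMT14,MT14}. Curvature measures were used to describe solutions of random conic programs in \cite{AB15}. To our knowledge, Theorem \ref{thm:dom} and its use for this problem are new.

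\section{Sharp performance guarantees}\label{sec:gen}

\subsection{Definitions}
\noindent\textbf{Moreau envelopes.} For $\lambda>0$, let $\M_\ell(w;\lambda):=\min_u\{\ell(u)+(w-u)^2/(2\lambda)\}$, and let $\mathrm{prox}_\ell(w;\lambda)$ be the unique minimizer. The derivative of the envelope in $w$ is $\M'_\ell(w;\lambda)=(w-\mathrm{prox}_\ell(w;\lambda))/\lambda$ \cite[Thm.~2.26]{RW98}. By the optimality condition for $u$,
\begin{equation}\label{eq:prox}
\psi=\M'_\ell(w;\lambda)\quad\Longleftrightarrow\quad \psi\in\partial\ell(w-\lambda\psi).
\end{equation}

\noindent\textbf{A system of equations.} Let $G,S$ be independent standard normal variables, $Y=f(S)$ and $Z=SY$. The system of \cite{TPT20}, in the unknowns $\mu\in\R$, $\alpha\ge0$ and $\lambda>0$, is
\begin{equation}\label{eq:sys}
\E[Z\Psi]=0,\qquad \lambda^2\delta\,\E[\Psi^2]=\alpha^2,\qquad \lambda\delta\,\E[G\Psi]=\alpha,
\qquad\text{where }\Psi=\M'_\ell(\alpha G+\mu Z;\lambda).
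\end{equation}

\subsection{Asymptotic prediction}

\begin{thm}[Sharp asymptotics]\label{thm:main}
Let Assumption \ref{ass:G} hold, let $\ell:\R\to\R$ be convex, and let $n\to\infty$ with $m/n\to\delta>1$. Suppose that \eqref{eq:sys} has a unique solution $(\mu_\star,\alpha_\star,\lambda_\star)$. For every $\eta>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, problem \eqref{eq:erm} has exactly one minimizer and
\begin{equation}\label{eq:finite}
\big|\x_0^T\wh\x_\ell-\mu_\star\big|\le\eta,\qquad
\Big|\,\big\|\wh\x_\ell-(\x_0^T\wh\x_\ell)\x_0\big\|-\alpha_\star\Big|\le\eta.
\end{equation}
Consequently, with probability one,
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}\mathrm{corr}(\wh\x_\ell;\x_0)=\frac{\mu_\star}{\sqrt{\mu_\star^2+\alpha_\star^2}},
\qquad
\lim_{n\to\infty}\|\wh\x_\ell-\mu_\star\x_0\|^2=\alpha_\star^2 .
\end{equation}
\end{thm}

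The proof is completed in Appendix \ref{sec:proof}, using the results of Section \ref{sec:law}. We first comment on the hypotheses.

\begin{remark}[Relation to the original statement]
Theorem 2.1 of \cite{TPT20} asserts \eqref{eq:limits} under two further hypotheses: the set of minimizers is bounded, and $\mu_\star\ne0$. We need neither. Moreover, we only use that the solution is isolated. Uniqueness among the solutions with $\mu\neq0$ is therefore also enough.
\end{remark}

\begin{remark}[Why $\lambda_\star$ and $\alpha_\star$ are positive]\label{rem:pos}
The range of $\lambda$ is written as $\lambda\ge0$ in \cite{TPT20}, but there, as here, the envelope is defined only for $\lambda>0$. Suppose that $\alpha_\star=0$. The second equation gives $\Psi=0$ almost surely, so $0\in\partial\ell(\mu_\star Z)$ by \eqref{eq:prox}. By \eqref{eq:prox} again, $(\mu_\star,0,\lambda)$ then solves \eqref{eq:sys} for every $\lambda>0$, and the solution is not isolated. Hence $\alpha_\star>0$.
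\end{remark}

\begin{remark}[On the existence of a solution]
Like the original theorem, ours takes the solution of \eqref{eq:sys} as given. Koriyama and Bellec \cite{KB25} determine when it exists for a class of strictly convex losses that includes the logistic loss.
\end{remark}

\section{On the law of the minimizer}\label{sec:law}

In this section $m>n\ge3$ are fixed and $k:=n-2$. By rotational invariance, we take $\x_0$ to be the first basis vector. Let $\B$ be the $m\times n$ matrix with rows $\bb_i=y_i\ab_i$, and split off its first column: $\B=[\z,\A]$. The label $y_i$ depends on $\ab_i$ only through its first entry. Hence the entries of $\z$ are i.i.d.\ copies of $Z$, and $\A$ is a standard Gaussian matrix independent of $\z$. Since $|Z|=|S|$, the rows $\bb_i$ have a density. In particular, $\B$ has full column rank almost surely. Problem \eqref{eq:erm} is to minimize $L(\B\x)$, where $L(\ub):=\sum_i\ell(u_i)$.

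\subsection{The equations in finite dimensions}\label{sec:exact}

Call a loss \emph{regular} if it is $C^2$, $\inf\ell''>0$ and $\ell'(0)\ne0$. For a regular loss the minimizer $\wh\x$ exists and is unique. Write
\[
\wh\x=(\wh\mu,\wh\alpha\,\wh\e),\qquad \wh\vb:=\nabla L(\B\wh\x),
\]
where $\wh\alpha\ge0$ and $\wh\e$ lies on the unit sphere $\Sph\subset\R^{n-1}$, which has dimension $k$. The optimality conditions are $\z^T\wh\vb=0$ and $\A^T\wh\vb=0$.

\begin{lem}[Exact equations]\label{lem:exact}
Let $\ell$ be regular. Almost surely $\wh\vb\ne0$ and $\wh\alpha>0$. Define
\begin{equation}\label{eq:ghat}
\wh\g:=\A\wh\e+\sqrt k\,\frac{\wh\vb}{\|\wh\vb\|},\qquad \wh\lambda:=\frac{\wh\alpha\sqrt k}{\|\wh\vb\|}.
\end{equation}
Then $(\wh\mu,\wh\alpha,\wh\lambda)$ solves \eqref{eq:sys} when $\delta$ is replaced by $m/k$ and the law of $(Z,G)$ is replaced by the empirical law of the pairs $(z_i,\wh g_i)$, $i\in[m]$.
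\end{lem}

\begin{proof}
If $\wh\vb=0$, every entry of $\B\wh\x$ equals the minimizer of $\ell$, which is nonzero. The all-ones vector is then in the range of $\B$, a null event because $m>n$. If $\wh\alpha=0$, then $\wh\vb=\nabla L(\mu_0\z)$, where $\mu_0$ minimizes $L(\mu\z)$. The vector $\nabla L(\mu_0\z)$ depends only on $\z$, so the event that it is nonzero and annihilated by $\A^T$ is null.

By \eqref{eq:ghat}, $\wh\alpha\wh\g+\wh\mu\z-\wh\lambda\wh\vb=\B\wh\x$. Thus \eqref{eq:prox} gives $\wh v_i=\M'_\ell(\wh\alpha\wh g_i+\wh\mu z_i;\wh\lambda)$, and the three equations read
\[
\z^T\wh\vb=0,\qquad \wh\lambda^2\|\wh\vb\|^2=k\wh\alpha^2,\qquad \wh\lambda\,\wh\g^T\wh\vb=k\wh\alpha .
\]
The first is an optimality condition and the second is the definition of $\wh\lambda$. The third holds because $\A^T\wh\vb=0$ gives $\wh\g^T\wh\vb=\sqrt k\|\wh\vb\|$.
\end{proof}

\subsection{Gaussian domination}\label{sec:dom}

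\begin{thm}[Gaussian domination]\label{thm:dom}
Let $\ell$ be regular and let $\g\sim\mathcal N(0,\Id_m)$ be independent of $\z$. For every open set $E\subset\R^m\times\R^m$,
\[
\Pro\big((\z,\wh\g)\in E\big)\le5\sqrt n\ \Pro\big((\z,\g)\in E\big).
\]
\end{thm}

The idea is as follows. The vector $\A\e$ is Gaussian for fixed $\e$, and optimizing over $\e$ multiplies its density by an expected determinant. Up to a constant, this factor is one term in the Jacobian of the shift \eqref{eq:ghat}. Convexity makes the other terms nonnegative and the shift injective.

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Condition on $\z\ne0$, so that $E$ becomes an open subset of $\R^m$. For $\h\in\R^m$ outside the line $\R\z$, let $(\mu(\h),\alpha(\h))$ minimize $L(\mu\z+\alpha\h)$ over $\R^2$. Put
\[
\ub(\h):=\mu(\h)\z+\alpha(\h)\h,\qquad \vb(\h):=\nabla L(\ub(\h)),\qquad\text{so that}\qquad \vb^T\z=\vb^T\h=0 .
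\]
These functions are $C^1$, by strong convexity and the implicit function theorem. On the open set $\Omega:=\{\h\notin\R\z:\ \alpha(\h)>0,\ \vb(\h)\ne0\}$, define
\[
\nub(\h):=\frac{\vb(\h)}{\|\vb(\h)\|},\qquad F(\h):=\h+\sqrt k\,\nub(\h).
\]
None of these objects depends on $\A$. The pair $(\wh\mu,\wh\alpha)$ minimizes $L(\mu\z+\alpha\A\wh\e)$. By Lemma \ref{lem:exact}, almost surely
\begin{equation}\label{eq:link}
\A\wh\e\in\Omega,\qquad \A^T\nub(\A\wh\e)=0,\qquad \wh\g=F(\A\wh\e).
\end{equation}

\noindent\underline{Step 1: The Jacobian of $F$.} Let $\J$ be the derivative of $\nub$ at $\h\in\Omega$. Let $\Pb:=\Id-\nub\nub^T$ and $\K:=\Pb\J\Pb$. Take $\xib\perp\nub$, and let a dot denote differentiation in the direction $\xib$. Then $\dot\ub=\dot\mu\z+\dot\alpha\h+\alpha\xib$. Differentiating $\vb^T\z=\vb^T\h=0$ gives $\dot\vb^T\z=0$ and $\dot\vb^T\h=-\vb^T\xib=0$. Since $\J\xib=\Pb\dot\vb/\|\vb\|$,
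\begin{equation}\label{eq:psd}
\alpha\|\vb\|\;\xib^T\K\xib=\alpha\,\xib^T\dot\vb=\dot\ub^T\dot\vb=\dot\ub^T\nabla^2L(\ub)\,\dot\ub\ \ge\ 0 .
\end{equation}
Equality forces $\dot\ub=0$, and hence $\xib\in\mathrm{span}(\z,\h)$.

Thus the quadratic form of $\K$ is nonnegative on $\R^m$. A real matrix with a nonnegative quadratic form has a nonnegative determinant, because its real eigenvalues are nonnegative and the others come in conjugate pairs. So the sum $\sigma_j(\h)$ of the principal $j\times j$ minors of $\K$ is nonnegative, with $\sigma_0=1$. Since $\|\nub\|=1$, we have $\J=\Pb\J$ and $\K=\J\Pb$. The identity $\det(\Id+t\Pb\J)=\det(\Id+t\J\Pb)$ now gives
\begin{equation}\label{eq:jac}
\det F'(\h)=\det(\Id+\sqrt k\,\K)=\sum_{j=0}^m k^{j/2}\sigma_j(\h)\ \ge\ k^{k/2}\sigma_k(\h).
\end{equation}

\noindent\underline{Step 2: The law of $\A\wh\e$.} Let $|\Sph|$ be the area of $\Sph$. We claim that for every open $U\subset\Omega$,
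\begin{equation}\label{eq:KR}
\Pro(\A\wh\e\in U)\le c_k\int_U\sigma_k(\h)\varphi(\h)\,d\h,\qquad c_k:=\frac{|\Sph|\,k!}{(2\pi)^{k/2}}=2^{1+k/2}\,\Gamma(1+k/2).
\end{equation}
This is a Kac--Rice upper bound (see \cite{AW09}), and we prove it directly. For $\e\in\Sph$, let $\A_\e$ be the $m\times k$ matrix of the restriction of $\A$ to $\e^\perp$, in an orthonormal basis. When $\A\e\in\Omega$, put
\[
X(\e):=\A^T\nub(\A\e),\qquad \Delta(\e):=\det\big(\A_\e^T\,\K(\A\e)\,\A_\e\big)\ge0 .
\]
The function $\Delta$ does not depend on the basis and is continuous. Also $X(\e)\in\e^\perp$, because $\nub(\h)\perp\h$.

By \eqref{eq:link}, $X(\wh\e)=0$, and $\Pb\A=\A$ at the point $\A\wh\e$. The derivative of $X$ at $\wh\e$ is therefore the map of $\wh\e^\perp$ to itself with matrix $\A_{\wh\e}^T\K\A_{\wh\e}$. As $\B$ has full column rank, $\A$ sends no nonzero vector of $\wh\e^\perp$ into $\mathrm{span}(\z,\A\wh\e)$. By the equality case of \eqref{eq:psd}, this derivative is invertible, so $\Delta(\wh\e)>0$. Let $V_s$ be the volume of a ball of radius $s$ in $\R^k$. As $s\to0$, the part of $\{\|X\|\le s\}$ near $\wh\e$ shrinks to $\wh\e$ and has area $(1+o(1))V_s/\Delta(\wh\e)$. Since $U$ is open,
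\begin{equation}\label{eq:count}
\mathbf 1\{\A\wh\e\in U\}\le\liminf_{s\to0}\frac1{V_s}\int_\Sph\mathbf 1\{\A\e\in U,\ \|X(\e)\|\le s\}\,\Delta(\e)\,d\e .
\end{equation}

Now fix $\e$. Then $\A\e$ and $\A_\e$ are independent and standard Gaussian. Condition on $\A\e=\h\in U$. We have $\|X(\e)\|=\|\A_\e^T\nub\|$, whereas $\Delta(\e)$ is a function of $\Pb\A_\e$, so the two are independent. The vector $\A_\e^T\nub$ is standard Gaussian in $\R^k$, so $\|X(\e)\|\le s$ has probability at most $(2\pi)^{-k/2}V_s$. For a $k$-subset $I\subset[m]$, let $d_I$ be the minor of $\A_\e$ on the rows $I$. Expanding over permutations gives $\E[d_Id_{I'}]=k!\,\mathbf 1\{I=I'\}$. By the Cauchy--Binet formula,
\[
\E\big[\Delta(\e)\mid\A\e=\h\big]=\sum_{I,I'}\E[d_Id_{I'}]\det\K_{I,I'}=k!\,\sigma_k(\h).
\]
Taking expectations in \eqref{eq:count}, with Fatou's lemma and Tonelli's theorem, proves \eqref{eq:KR}.

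\medskip
\noindent\underline{Step 3: The change of variables.} We first show that $F$ is injective. Suppose that $F(\h_1)=F(\h_2)$, and use subscripts for values at the two points. We may assume $L(\ub_2)\le L(\ub_1)$. Convexity gives $0\ge\vb_1^T(\ub_2-\ub_1)=\alpha_2\,\vb_1^T\h_2$, so $\nub_1^T\h_2\le0$. Hence
\[
\sqrt k=\nub_1^TF(\h_1)=\nub_1^TF(\h_2)\le\sqrt k\,\nub_1^T\nub_2 .
\]
This forces $\nub_1=\nub_2$, and then $\h_1=\h_2$.

Since $\nub\perp\h$, we have $\|F(\h)\|^2=\|\h\|^2+k$, that is, $\varphi(\h)=e^{k/2}\varphi(F(\h))$. Apply \eqref{eq:KR} to $U=F^{-1}(E)$, and use \eqref{eq:jac} and injectivity:
\[
\Pro(\wh\g\in E)\le c_k\Big(\frac ek\Big)^{k/2}\int_U\varphi(F(\h))\det F'(\h)\,d\h\le c_k\Big(\frac ek\Big)^{k/2}\int_E\varphi .
\]
Stirling's bound $\Gamma(1+t)\le\sqrt{2\pi t}\,(t/e)^te^{1/(12t)}$ gives $c_k(e/k)^{k/2}\le2\sqrt{\pi k}\,e^{1/(6k)}\le5\sqrt n$.
\end{proof}

\section{Conclusion}
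For a regular loss, the equations \eqref{eq:sys} hold exactly in finite dimensions for the vector $\wh\g$. Events that are exponentially rare for a Gaussian vector are also exponentially rare for $\wh\g$, uniformly in the loss. These two facts give the sharp asymptotics for every convex loss. It would be interesting to find a similar bound for regularized estimators, where a second Gaussian vector, of length $n$, should appear.

\appendix
\section*{Appendix}

\section{Properties of Moreau envelopes}\label{sec:ME}

\subsection{Growth and continuity}

\begin{propo}\label{prop:basic}
Let $\ell,\ell_j:\R\to\R$ be convex, and let $\lambda>0$.

\noindent(a) For any $\psi_0\in\partial\ell(0)$, we have $|\M'_\ell(w;\lambda)|\le|\psi_0|+|w|/\lambda$.

\noindent(b) If $\ell_j\to\ell$ pointwise and $(w_j,\lambda_j)\to(w,\lambda)$, then $\M'_{\ell_j}(w_j;\lambda_j)\to\M'_\ell(w;\lambda)$.
\end{propo}

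\begin{proof}
(a) Let $\psi=\M'_\ell(w;\lambda)$. By \eqref{eq:prox} and the monotonicity of $\partial\ell$, we have $(w-\lambda\psi)(\psi-\psi_0)\ge0$. So $\psi$ lies between $\psi_0$ and $w/\lambda$.

(b) Let $u=\mathrm{prox}_\ell(w;\lambda)$ and $\epsilon>0$. For large $j$, the convex function $\ell_j(\cdot)+(w_j-\cdot)^2/(2\lambda_j)$ is smaller at $u$ than at $u\pm\epsilon$, because its limit is. Its minimizer is then within $\epsilon$ of $u$.
\end{proof}

\subsection{A monotone form of the equations}\label{sec:mono}

Let $D:=\R\times(0,\infty)^2$. For $\p=(\mu,\alpha,\gamma)\in D$ and $z,g\in\R$, put $\psi=\M'_\ell(\alpha g+\mu z;\alpha/\gamma)$ and
\[
t_{\ell,\delta}(\p;z,g):=\Big(z\psi,\ \ g\psi-\frac{\psi^2}{2\gamma}-\frac{\gamma}{2\delta},\ \ \frac{\alpha}{2\delta}-\frac{\alpha\psi^2}{2\gamma^2}\Big).
\]
This is $(\partial_\mu,\partial_\alpha,-\partial_\gamma)$ applied to $\M_\ell(\alpha g+\mu z;\alpha/\gamma)-\alpha\gamma/(2\delta)$, a three-variable form of the potential in \cite{TPT20}. We use only the explicit formula.

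\begin{propo}\label{prop:mono}
Let $(Z,G)$ be any pair of square-integrable random variables, and let $T(\p):=\E[t_{\ell,\delta}(\p;Z,G)]$. Then $T$ is continuous and monotone on $D$. Moreover, $T(\p)=0$ if and only if $(\mu,\alpha,\alpha/\gamma)$ solves \eqref{eq:sys} for this pair.
\end{propo}

\begin{proof}
Continuity follows from Proposition \ref{prop:basic} and dominated convergence. The equation $T(\p)=0$ is equivalent to $\E[Z\Psi]=0$, $\E[\Psi^2]=\gamma^2/\delta$ and $\E[G\Psi]=\gamma/\delta$. This is \eqref{eq:sys} with $\lambda=\alpha/\gamma$.

It remains to check monotonicity for fixed $(z,g)$. Put $r=\psi/\gamma$ and $u=\alpha g+\mu z-\alpha r$, so that $\psi\in\partial\ell(u)$. Use primes for the values at a second point $\p'$. The terms containing $\delta$ cancel, and
\begin{align*}
\langle t-t',\p-\p'\rangle
&=(\psi-\psi')(u-u')+(\gamma r-\gamma'r')(\alpha r-\alpha'r')\\
&\qquad-\tfrac12(\alpha-\alpha')(\gamma r^2-\gamma'r'^2)-\tfrac12(\gamma-\gamma')(\alpha r^2-\alpha'r'^2)\\
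&=(\psi-\psi')(u-u')+\tfrac12(\alpha\gamma'+\alpha'\gamma)(r-r')^2\ \ge\ 0. \qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Technical tool: zeros of monotone maps}

The next lemma is a finite form of a device due to Minty \cite{Min62}.

\begin{lem}[Finitely many test points]\label{lem:minty}
Let $T:D\to\R^3$ be continuous and monotone. Suppose that the closed ball of radius $\eta$ about $\p_\star$ lies in $D$, and that $\p_\star$ is the only zero of $T$ in this ball. Then there are a finite set $Q\subset D$ and $\theta>0$ with the following property. If $\widetilde T:D\to\R^3$ is monotone and $\|\widetilde T-T\|\le\theta$ on $Q$, then every zero of $\widetilde T$ lies in the ball.
\end{lem}

\begin{proof}
Let $\Sigma$ be the boundary of the ball. For $\p\in\Sigma$ and small $\epsilon>0$, the point $\q=\p-\epsilon T(\p)$ satisfies $\langle T(\q),\p-\q\rangle=\epsilon\langle T(\q),T(\p)\rangle>0$. By compactness, there are a finite set $Q\subset D$ and $\kappa>0$ such that
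\[
\max_{\q\in Q}\,\langle T(\q),\p-\q\rangle\ge3\kappa\qquad\text{for all }\p\in\Sigma .
\]
Choose $\theta$ so that $\theta\|\p-\q\|\le\kappa$ for all $\p$ in the ball and all $\q\in Q$. The affine functions $H_\q(\p):=\langle\widetilde T(\q),\p-\q\rangle$ then satisfy $\max_{\q\in Q}H_\q\ge2\kappa$ on $\Sigma$. Monotonicity of $T$ gives $H_\q(\p_\star)\le\kappa$. If $\widetilde T(\widetilde\p)=0$, monotonicity of $\widetilde T$ gives $H_\q(\widetilde\p)\le0$. So every $H_\q$ is at most $\kappa$ on the segment from $\p_\star$ to $\widetilde\p$, and this segment cannot meet $\Sigma$.
\end{proof}

\subsection{On the uniqueness of the minimizer}

We use the notation of Section \ref{sec:law}, now for an arbitrary convex loss.

\begin{lem}\label{lem:unique}
Almost surely, the following holds. If $\x\in\R^n$ and $\vb\ne0$ satisfy $\B^T\vb=0$ and $v_i\in\partial\ell(\bb_i^T\x)$ for all $i$, then $\x$ is the unique minimizer in \eqref{eq:erm}.
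\end{lem}

\begin{proof}
Let $\Lambda$ be the set of slopes of $\ell$ on the open intervals where it is affine. Each such interval contains a rational, so $\Lambda$ is countable. The rows $\bb_i$ are independent and have densities. Hence, almost surely:
\begin{enumerate}
\item[(i)] any $n$ rows are linearly independent;
\item[(ii)] if $|I|<n$ and the numbers $c_i\in\Lambda$, $i\notin I$, are not all zero, then $\sum_{i\notin I}c_i\bb_i\notin\mathrm{span}\{\bb_i:i\in I\}$.
\end{enumerate}
Let $\x'\ne\x$, $\ub=\B\x$ and $\ub'=\B\x'$. Since $\B^T\vb=0$,
\[
L(\ub')-L(\ub)=\sum_{i=1}^m\big[\ell(u_i')-\ell(u_i)-v_i(u_i'-u_i)\big],
\]
and every term is nonnegative. Suppose that they all vanish, and let $I=\{i:u_i=u_i'\}$. Then $|I|<n$ by (i). For $i\notin I$, the loss is affine with slope $v_i$ between $u_i$ and $u_i'$, so $v_i\in\Lambda$. As $\sum_iv_i\bb_i=0$, property (ii) gives $v_i=0$ for $i\notin I$. Then (i) gives $\vb=0$, a contradiction.
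\end{proof}

\subsection{Completing the proof}

Let $T$ be the map of Proposition \ref{prop:mono} for the pair $(Z,G)$ of Section \ref{sec:gen}. By Remark \ref{rem:pos}, the point $\p_\star:=(\mu_\star,\alpha_\star,\alpha_\star/\lambda_\star)$ lies in $D$, and it is an isolated zero of $T$. We may decrease $\eta$ so that Lemma \ref{lem:minty} applies. It gives $Q$ and $\theta$, which do not depend on $n$. For a convex loss $\widetilde\ell$ and $\z,\g\in\R^m$, put
\[
R_{\widetilde\ell}\,(\z,\g):=\max_{\q\in Q}\Big\|\frac1m\sum_{i=1}^mt_{\widetilde\ell,\,m/k}(\q;z_i,g_i)-T(\q)\Big\| .
\]
This function is continuous in $(\z,\g)$ by Proposition \ref{prop:basic}(b).

\medskip
\noindent\underline{Step 1: Independent samples.} Let $\g$ be standard Gaussian and independent of $\z$. By Proposition \ref{prop:basic}(a), for $\q\in Q$ the coordinates of $t_{\ell,\delta}(\q;Z,G)$ are bounded in absolute value by a constant times $1+S^2+G^2$. Their moment generating functions are therefore finite near zero. Replacing $\delta$ by $m/k$ changes them by a deterministic $o(1)$. Chernoff's bound, applied to these $3|Q|$ averages, gives $c>0$ such that
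\begin{equation}\label{eq:chernoff}
5\sqrt n\ \Pro\big(R_\ell(\z,\g)\ge\theta\big)\le e^{-cn}\qquad\text{for all large }n .
\end{equation}
Fix such an $n$.

\medskip
\noindent\underline{Step 2: Regular losses.} Choose regular losses $\ell_j$ that converge to $\ell$ locally uniformly. For instance, convolve $\ell$ with a smooth probability density supported in $[-1/j,1/j]$ and add $(u-s_j)^2/j$, where $s_j\in\{0,1\}$ is chosen so that $\ell_j'(0)\ne0$. Let a subscript $j$ mark the objects of Section \ref{sec:exact} for the loss $\ell_j$, and put
\[
\wh\p_j:=\big(\wh\mu_j,\ \wh\alpha_j,\ \wh\alpha_j/\wh\lambda_j\big)=\big(\wh\mu_j,\ \wh\alpha_j,\ \|\wh\vb_j\|/\sqrt k\big).
\]
By Lemma \ref{lem:exact} and Proposition \ref{prop:mono}, $\wh\p_j$ is a zero of the monotone map $\frac1m\sum_it_{\ell_j,m/k}(\,\cdot\,;z_i,\wh g_{j,i})$. Lemma \ref{lem:minty} and then Theorem \ref{thm:dom} give
\[
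\Pro\big(\|\wh\p_j-\p_\star\|>\eta\big)\le\Pro\big(R_{\ell_j}(\z,\wh\g_j)>\theta\big)\le5\sqrt n\ \Pro\big(R_{\ell_j}(\z,\g)>\theta\big).
\]

\noindent\underline{Step 3: The limit $j\to\infty$.} By Proposition \ref{prop:basic}(b), $R_{\ell_j}\to R_\ell$ pointwise. By \eqref{eq:chernoff}, the right side above has upper limit at most $e^{-cn}$. Fatou's lemma then shows that, with probability at least $1-e^{-cn}$, we have $\|\wh\p_j-\p_\star\|\le\eta$ for infinitely many $j$.

Along these indices $(\wh\x_j,\wh\vb_j)$ is bounded, so a subsequence converges to some $(\x,\vb)$. Passing to the limit in $\B^T\wh\vb_j=0$ and in the subgradient inequalities for $\ell_j$ gives $\B^T\vb=0$ and $v_i\in\partial\ell(\bb_i^T\x)$ for all $i$. Write $\x=(x_1,\widetilde\x)$. The point $(x_1,\|\widetilde\x\|,\|\vb\|/\sqrt k)$ lies in the closed ball of radius $\eta$ about $\p_\star$. This ball is contained in $D$, so $\vb\ne0$. By Lemma \ref{lem:unique}, $\x$ is the unique minimizer in \eqref{eq:erm}. This proves \eqref{eq:finite}.

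Finally, apply the Borel--Cantelli lemma for a sequence of values of $\eta$ tending to zero. Whatever the joint law of the problems for different $n$, almost surely $x_1\to\mu_\star$ and $\|\widetilde\x\|\to\alpha_\star>0$. The limits \eqref{eq:limits} follow from
\[
\mathrm{corr}(\x;\x_0)=\frac{x_1}{\sqrt{x_1^2+\|\widetilde\x\|^2}},\qquad \|\x-\mu_\star\x_0\|^2=(x_1-\mu_\star)^2+\|\widetilde\x\|^2 .
\]
This proves Theorem \ref{thm:main}.\qed

\end{document}
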